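# Fractional power corrections in the single dressed gluon approximation – the average thrust beyond the inclusive treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalon resummation for the average thrust in $e^+e^-$ annihilation is analyzed in the large $N_f$ limit, keeping the decay of the dressed gluon and the exact four-parton kinematics. We derive the small gluon mass expansion of the characteristic function through order $1/Q^2$, with a bound on the remainder. The first correction to the known $1/Q$ term falls as $1/Q^{3/2}$, whereas the inclusive treatment gives $1/Q^3$. It originates in gluons of energy $\sqrt{\Lambda Q}$ and corresponds to a renormalon at $u=3/4$. There is a further renormalon at $u=1$. Both residues are obtained in closed form. The expansion accounts for the gluon mass dependence of the numerical results of Nason and Seymour. For $\langle(1-T)^n\rangle$ with $n=2,\dots,5$, the same mechanism places the leading single dressed gluon renormalon at $u=(n+2)/4$.

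## 1 Introduction

Determinations of $\alpha_s$ from event shapes depend on how power corrections are parametrized, and the usual guide to their form is the renormalon ambiguity of perturbation theory. Gardi and Grunberg [1] combined renormalon resummation and power corrections for the average of $t=1-T$, using the massive gluon method [2,3]. Their characteristic function of the gluon virtuality $\epsilon Q^2$ is

$$
{\cal F}(\epsilon)=t_0-8\epsilon^{1/2}+(4+12\ln3)\,\epsilon-\tfrac{160}{9}\epsilon^{3/2}+\cdots,\qquad t_0=1.5776 .\tag{1}
$$

Only non-analytic terms generate renormalons. They therefore concluded that, in this approximation, there is no $1/Q^2$ infrared correction and the $1/Q$ term is followed by $1/Q^3$. The same method gives $1/Q^3$ as the leading correction to $\langle t^2\rangle$ [4].

Eq. (1) ignores decays of the gluon into opposite hemispheres, and ref. [1] left their all-order effect as an open problem. Nason and Seymour [5] had shown numerically that such decays change the $1/Q$ term. That change is now well understood. It is the Milan factor [7], equal to $15\pi^2/128$ at large $N_f$ [6,8,9]. The linear correction has also been extended to the three-jet region [9], and its anomalous scaling has been studied [10]. Refs. [11,12] describe the current phenomenology.

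These calculations of the $1/Q$ term linearize the observable in the soft momenta. The discarded terms have been expected to matter only at order $1/Q^2$ [8], and exact large $N_f$ results for the longitudinal cross section and the $C$ parameter bear this out [6,8]. We know of no corresponding analytic result for the thrust.

Here we show that the expectation fails for the thrust. The exact large $N_f$ characteristic function is

$$
{\cal G}(\epsilon)=t_0-\frac{15\pi^2}{16}\,\epsilon^{1/2}+A_1\,\epsilon^{3/4}+\frac34\,\epsilon\ln\frac1\epsilon+C\,\epsilon+{\cal O}(\epsilon^{9/8}),\tag{2}
$$

$$
A_1=\frac{16\sqrt2\,\Gamma(1/4)^4}{147\,\pi^2}=2.695,\qquad C=\frac{31}{8}+12\ln3-\frac32\ln2-\frac{7\pi^2}{15}=11.413 .
$$

The first two terms are known and the next three are new. Non-integer powers of $Q$ have been discussed before as an effect of multiple emission [7]. The one in eq. (2) is kinematic and needs only one dressed gluon.

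In sec. 2 we set up the exact characteristic function, and in sec. 3 we derive eq. (2). Sec. 4 gives the renormalons and power corrections. In sec. 5 we compare with ref. [5], treat higher moments and discuss the limits of the result. We conclude in sec. 6. Two calculations are given in the appendices.

## 2 The dressed gluon and its decay

### 2.1 The characteristic function

We set $Q=1$ until sec. 4. Consider $\gamma^*\to q(p_1)\bar q(p_2)g^*(k)$ with $k^2=\epsilon\equiv\lambda^2$, followed by the decay of the gluon into a massless quark pair $l_1,l_2$. The primary quarks have energy fractions $x_i=1-y_i$. The inclusive squared matrix element is [1,3]

$$
{\cal M}=\frac{(x_1+\epsilon)^2+(x_2+\epsilon)^2}{y_1y_2}-\frac{\epsilon}{y_1^2}-\frac{\epsilon}{y_2^2}.\tag{3}
$$

The vector $e=(l_1-l_2)/\lambda$ gives the decay direction in the gluon rest frame. Inside phase space integrals, $\langle\cdots\rangle$ denotes the uniform average over this direction. The decay tensor is proportional to $-g^{\mu\nu}+k^\mu k^\nu/\epsilon-e^\mu e^\nu$. The four-parton weight is therefore

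$$
W=\tfrac32({\cal M}-{\cal M}_e),\qquad \langle W\rangle={\cal M},\qquad 0\le W\le\tfrac32{\cal M},
$$

where ${\cal M}_e$ is the squared matrix element for gluon polarization $e$.

The thrust is the maximum of $2|\sum_{i\in S}\vec p_i|$ over subsets $S$ of the particles [13]. Let $T_4$ be its true value, and let $T_3$ be the maximum over subsets that do not separate $l_1$ from $l_2$. Eq. (1) is computed with $T_3$. With $\Delta T=T_4-T_3\ge0$, we define

$$
{\cal G}(\epsilon)=\int dx_1dx_2\,\langle W(1-T_4)\rangle={\cal F}(\epsilon)-{\cal N}(\epsilon),\qquad 
{\cal N}=\int dx_1dx_2\,\langle W\Delta T\rangle .\tag{4}
$$

All perturbative terms leading in $N_f$ are then generated by [5,6]

$$
\langle t\rangle_{\rm PT}=\frac{C_F}{2}R_{\rm APT},\qquad R_{\rm APT}=-\int_0^1d\epsilon\;\bar a_{\rm eff}(\epsilon Q^2)\,{\cal G}'(\epsilon).\tag{5}
$$

Here $\bar a_{\rm eff}$ is the time-like form of the one-loop V-scheme coupling $\bar a=\alpha_s/\pi=1/[\beta_0\ln(k^2/\Lambda^2)]$. Eq. (5) is the resummation formula of ref. [1] with ${\cal G}$ in place of ${\cal F}$. Our task is to expand ${\cal N}$.

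### 2.2 Kinematics and matrix element

Let $\omega$ be the gluon energy in the center of mass frame, and define

$$
y_{1,2}=\omega\pm\delta,\quad K=\sqrt{\omega^2-\lambda^2},\quad w=1-\omega,\quad s=2p_1\!\cdot p_2=w^2-K^2,\quad m^2=y_1y_2 .
$$

The phase space is $\lambda\le\omega\le(1+\epsilon)/2$ and $|\delta|\le K$. Thus

$$
{\cal N}=\int d\omega\,\nu(\omega),\qquad \nu(\omega)=2\int_{-K}^{K}d\delta\,\langle W\Delta T\rangle .
$$

We take the first spatial axis along $\vec k$. The decay direction is $(c,\sigma\cos\phi,\sigma\sin\phi)$ with $c^2+\sigma^2=1$. The direction of $p_1$ in the rest frame of $p_1+p_2$ is $\vec z=(\delta/K,\xi,0)$, with $\xi=\sqrt{1-\delta^2/K^2}$. Boosting to the center of mass frame gives

$$
\vec b\equiv\vec p_1-\vec p_2=(w\delta/K,\sqrt s\,\xi,0),\qquad 
\vec r\equiv\vec l_1-\vec l_2=(\omega c,\lambda\sigma\cos\phi,\lambda\sigma\sin\phi).
$$

The secondary quarks have energies $E_{1,2}=(\omega\pm Kc)/2$, and we write

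$$
{\cal E}\equiv E_1E_2=\tfrac14(K^2\sigma^2+\lambda^2).
$$

With $\alpha_i=e\cdot p_i$ and $J=2\alpha_1/y_2-2\alpha_2/y_1$, Appendix A gives

$$
2{\cal M}_e=J^2+\frac{2\epsilon s-4\epsilon(\alpha_1^2+\alpha_2^2)}{m^2}+(m^2-\epsilon)\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big).\tag{6}
$$

In our variables $2\lambda\alpha_{1,2}=Kc(1\mp\delta)\mp\vec b\cdot\vec r$, so that

$$
J=-\frac2{m^2}\Big(w\lambda c\,\frac\delta K+\sqrt s\,\omega\xi\sigma\cos\phi\Big).
$$

For $\omega\le1/3$ we have $\sqrt s=w+{\cal O}(\omega^2)$, and every term of (6) other than $J^2$ is ${\cal O}(\omega^2/m^2)$. Using $m^2=\lambda^2\delta^2/K^2+\omega^2\xi^2$, we obtain

$$
W=w^2W_0+{\cal O}\Big(\frac{\omega^2}{m^2}\Big),\qquad W_0=\frac{3(1-\gamma^2)}{m^2},\qquad 
\gamma=\frac{\lambda c\,\delta/K+\omega\xi\sigma\cos\phi}{m},\tag{7}
$$

with $|\gamma|\le1$. The function $W_0$ is the eikonal weight. Throughout, the constants implied by ${\cal O}$ and $\lesssim$ are independent of $\lambda$, $\omega$, $\delta$ and the angles.

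### 2.3 When does the decay change the thrust?

If $\Delta T>0$, the optimal subset can be chosen to contain $l_1$ but not $l_2$. Call its momentum $\vec p_H$. Neither removing $l_1$ nor adding $l_2$ can increase $|\vec p_H|$, so

$$
2\vec p_H\cdot\hat l_1\ge E_1,\qquad -2\vec p_H\cdot\hat l_2\ge E_2 .
$$

Since $2|\vec p_H|\le1$, it follows that $|\hat l_1-\hat l_2|\ge\omega$. The identity $\epsilon={\cal E}|\hat l_1-\hat l_2|^2$ then gives

$$
{\cal E}\le\epsilon/\omega^2 .\tag{8}
$$

For a typical decay ${\cal E}\sim\omega^2$. The thrust therefore stops resolving the pair at $\omega\sim\sqrt\lambda$. This scale is absent when the thrust is linearized in the soft momenta.

Eq. (8) also bounds the contribution of hard gluons. For $\omega>1/3$ it restricts the decay to a solid angle ${\cal O}(\epsilon)$, where $\Delta T\le2\min E_i={\cal O}(\epsilon)$. As ${\cal M}\le2/m^2$, this region contributes ${\cal O}(\epsilon^2\ln\epsilon)$ to ${\cal N}$.

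For $\omega\le1/3$, no subset made only of secondary quarks gives more than $\max x_i=w+|\delta|$. Hence $T_3=\max|\vec b\pm\vec k|=w+|\delta|$. The only remaining candidates for $T_4$ are $|\vec b\pm\vec r|$. Comparing squares, we find exactly

$$
\Delta T=\sqrt{T_3^2+2w(d-H)_+}-T_3=\frac{w\,(d-H)_+}{w+|\delta|+\Delta T/2},\tag{9}
$$

where $x_+=\max(x,0)$ and

$$
d=|\vec z\cdot\vec r|-|\vec z\cdot\vec k|=|\beta\delta+\lambda\xi\sigma\cos\phi|-|\delta|,\qquad \beta=\omega c/K,
$$

$$
H=\frac hw+|\vec z\cdot\vec r|-\frac{|\vec b\cdot\vec r|}{w},\qquad h=2\,\vec l_1\cdot\vec l_2=\tfrac12(K^2\sigma^2-\lambda^2).
$$

The linearized thrust gives $\Delta T=d_+$. The threshold $H$ is the effect of recoil. Since $1-\sqrt s/w\le K^2/w^2$, it satisfies

$$
|H-h/w|\le\tfrac94\,\omega^2\lambda\sigma .\tag{10}
$$

## 3 The small gluon mass expansion

We compare $\nu$ with its eikonal approximation,

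$$
\nu_0(\omega)=2\int d\delta\,\langle W_0\,d_+\rangle .
$$

This function is defined for all $\omega\ge\lambda$ and depends only on $v\equiv\lambda/\omega$. Its integral is thus proportional to $\lambda$. The coefficient is the non-inclusive part of the large $N_f$ Milan factor [7,8,9]:

$$
\int_\lambda^\infty d\omega\,\nu_0=8\Big(\frac{15\pi^2}{128}-1\Big)\lambda .\tag{11}
$$

We shall derive two approximations to $\nu-\nu_0$ for $\lambda\le\omega\le1/3$, each with a uniform error bound, and join them at $\omega=\lambda^{3/4}$.

### 3.1 Bounds on the decay phase space

The identity $|d|=2\min_i|\vec z\cdot\vec l_i|$ and eq. (10) give

$$
|d|\le4{\cal E}/\omega,\qquad |h|\le2{\cal E},\qquad |H-h|\lesssim\omega{\cal E}.\tag{12}
$$

At fixed $c$, integrating over $\delta$ and $\phi$ distributes $\vec z$ uniformly on the sphere relative to $\vec l_1$ and $\vec l_2$. A fraction at most $x/E_i$ of the sphere has $|\vec z\cdot\vec l_i|<x$. Let $\theta_H$ be the indicator that $d$ lies between $0$ and $H$. Since $|H|\lesssim{\cal E}$,

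$$
\int d\delta\,d\phi\;\theta_H\lesssim K{\cal E}\Big(\frac1{E_1}+\frac1{E_2}\Big)\le\omega^2 .\tag{13}
$$

We now divide the decay directions into two zones.

**a) Zone I, $\sigma\le4v$.** Its solid angle is ${\cal O}(v^2)$, and in it ${\cal E}\lesssim\lambda^2$. We only need $m\ge\lambda$ and

$$
\int\frac{d\delta}{m^2}\le\frac2\omega\ln\frac2v\lesssim\frac1\lambda .\tag{14}
$$

**b) Zone II, $\sigma>4v$.** Here ${\cal E}\lesssim\omega^2\sigma^2$ and

$$
1-\beta^2=\frac{\omega^2\sigma^2-\lambda^2}{K^2}=\sigma^2\big[1+{\cal O}(v^2/\sigma^2)\big]\ge\frac{15}{16}\sigma^2 .
$$

Put $\kappa=\lambda\sigma|\cos\phi|$. Then $d\le\kappa-(1-|\beta|)|\delta|$, so $d>0$ requires $|\delta|<32\lambda/(15\sigma)<8\omega/15$. On this range $m$ is comparable to $\omega$, and

$$
\xi=1+{\cal O}\Big(\frac{v^2}{\sigma^2}\Big),\qquad W_0=\frac3{\omega^2}\Big[g+{\cal O}\Big(\frac{v^2}{\sigma^2}\Big)\Big],\qquad g\equiv1-\sigma^2\cos^2\phi .\tag{15}
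$$

Up to a reflection of $\delta$, we have $d_+=(\kappa\xi+\beta\delta-|\delta|)_+$. Its graph lies between two triangles with the same slopes, of heights $\kappa$ and $\kappa[1-{\cal O}(v^2/\sigma^2)]$. For $0\le x\le\kappa$, the set of $\delta$ on which $d>x$ therefore has length

$$
\ell(x)=\frac2{\sigma^2}\Big[\kappa-x+{\cal O}\Big(\frac{\kappa v^2}{\sigma^2}\Big)\Big],\tag{16}
$$

and $\ell(x)=0$ for $x>\kappa$.

In this zone $h\ge\frac7{16}\omega^2\sigma^2$, while the right side of (10) is at most $\frac3{16}\omega^2\sigma^2$. Hence

$$
H\ge\frac{\omega^2\sigma^2}4,\qquad H=H_0+{\cal O}(\lambda^2+\omega^2\lambda\sigma),\qquad H_0\equiv\frac{\omega^2\sigma^2}{2w}.\tag{17}
$$

In particular, $d$ can exceed $H$ or $H_0$ only where $\Theta\equiv\theta(\sigma<4\lambda/\omega^2)$ equals one.

All the angular averages of this section follow from

$$
\langle g\,|\cos\phi|^p\sigma^q\rangle=\frac{\Gamma(\frac{p+1}2)\,\Gamma(\frac{q+2}2)}{2\,\Gamma(\frac{p+2}2)\,\Gamma(\frac{q+3}2)}\left[1-\frac{(p+1)(q+2)}{(p+2)(q+3)}\right]\tag{18}
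$$

and its derivatives. We need

$$
\begin{gathered}
\langle g\cos^2\phi\rangle=\langle g\,\sigma|\cos\phi|\rangle=\frac14,\qquad 
\langle g\,|\cos\phi|^{3/2}\sigma^{1/2}\rangle=\frac{12}{49}\frac{\Gamma(5/4)^2}{\Gamma(7/4)^2},\\
\Big\langle g\cos^2\phi\,\ln\frac{2|\cos\phi|}{\sigma}\Big\rangle=\frac{19}{48}-\frac{\ln2}4 .
\end{gathered}\tag{19}
$$

Applying (12) and (14) in zone I, and (15) and (16) in zone II, gives

$$
\nu_0=\tfrac32v^2+{\cal O}\big(v^4\ln(2/v)\big).\tag{20}
$$

### 3.2 Soft gluons

By (12),

$$
(d-H)_+=d_+-h\,\theta(d)+{\cal O}\big(\omega{\cal E}\theta(d)+{\cal E}\theta_H\big).
$$

The factor multiplying $(d-H)_+$ in (9) is $1-|\delta|-d_+/2+{\cal O}(\omega^2)$. We also have $h+d(|\delta|+d/2)=2\,\vec l_{1T}\cdot\vec l_{2T}$, where $T$ means transverse to $\vec z$. Together with (7), this gives

$$
W\Delta T=W_0d_+-2W_0\,\theta(d)\big(\omega d+\vec l_{1T}\cdot\vec l_{2T}\big)+{\cal O}\Big(\frac{\omega{\cal E}\theta(d)+{\cal E}\theta_H}{m^2}\Big).
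$$

In zone I, eqs. (13) and (14) bound the integrated remainder by $v^2(\omega\lambda+\omega^2)$. In zone II we have $H>0$, so both remainder terms are supported on $d\ge0$. They integrate to at most a constant times $\omega\lambda\sigma+\omega^2\sigma^2$. Therefore

$$
\nu-\nu_0=\nu_1+{\cal O}(\omega^2),\qquad 
\nu_1=-4\int d\delta\,\big\langle W_0\,\theta(d)\big(\omega d+\vec l_{1T}\cdot\vec l_{2T}\big)\big\rangle .\tag{21}
$$

Zone I contributes ${\cal O}(\lambda v^2)$ to $\nu_1$. In zone II we use (15), (16) and $2\,\vec l_{1T}\cdot\vec l_{2T}=\omega^2\sigma^2/2+{\cal O}(\lambda^2)$. The errors are ${\cal O}(\lambda v^2/\sigma)$, and $\langle1/\sigma\rangle$ is finite. Thus

$$
\nu_1=-\tfrac32\lambda-3\lambda^2/\omega+{\cal O}(\lambda^3/\omega^2).
$$

Integrating up to $\omega_1=\lambda^{3/4}$, we obtain

$$
\int_\lambda^{\omega_1}d\omega\,(\nu-\nu_0)=-\frac32\lambda\omega_1+\lambda^2\Big[C_s-3\ln\frac{\omega_1}\lambda\Big]+{\cal O}(\lambda^{9/4}).\tag{22}
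$$

The constant is evaluated in Appendix B, with the result $C_s=1+7\pi^2/15$.

### 3.3 Gluons of intermediate energy

For $\omega\sim\sqrt\lambda$, the threshold $H$ is comparable to $d$ and cannot be expanded. In zone II, eqs. (7) and (9) give instead

$$
W\Delta T-W_0d_+=-W_0\big[(1-w^2)d_++w^2\min(d_+,H)\big]+{\cal O}\Big(\omega^2+\frac\lambda\sigma\Big)\frac{(d-H)_+}{\omega^2}.
$$

We integrate over $\delta$ in three steps.

a) We drop the last term. Since $\int d\delta\,d_+\lesssim\lambda^2$, the error is at most of order $[\lambda^2+\lambda^3/(\omega^2\sigma)]\,\Theta$.

b) We replace $H$ by $H_0$. The range of $\delta$ is ${\cal O}(\lambda/\sigma)$, so by (17) the error has the same bound.

c) We write $\int d\delta\,\min(d_+,H_0)=\int_0^{H_0}dx\,\ell(x)$ and $\int d\delta\,d_+=\int_0^\kappa dx\,\ell(x)$, and keep the leading terms of (15) and (16). The error is at most of order

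$$
\frac{v^2}{\sigma^2}\,\frac{\kappa\,(\omega\kappa+H_0)}{\omega^2\sigma^2}\lesssim\frac{\lambda^3}{\omega^2\sigma}.
$$

The resulting contribution to $\nu-\nu_0$ is the zone II average of

$$
\frac{6g}{\omega^2\sigma^2}\big[w^2(\kappa-H_0)_+^2-\kappa^2\big].
$$

Extending this average over zone I adds ${\cal O}(v^2\lambda^2/\omega)$. The true zone I contribution is ${\cal O}(v^2\lambda)$, because there $|W\Delta T-W_0d_+|\lesssim\lambda^2/m^2$. We conclude that

$$
\nu-\nu_0=\nu_c-\frac{3\lambda^2}{2\omega^2}+{\cal O}\Big(\frac{\lambda^3}{\omega^2}+\lambda^2\min\Big\{1,\frac{\lambda^2}{\omega^4}\Big\}\Big),\tag{23}
$$

where

$$
\nu_c=\frac{6w^2}{\omega^2}\Big\langle g\Big(\lambda|\cos\phi|-\frac{\omega^2\sigma}{2w}\Big)_+^2\Big\rangle .\tag{24}
$$

The error in (23) integrates to ${\cal O}(\lambda^{9/4})$ over $\omega_1<\omega<1/3$.

To integrate $\nu_c$, put $\chi=\omega/\sqrt w$ and $\chi_0^2=2\lambda|\cos\phi|/\sigma$. Then

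$$
\nu_c\,d\omega=6\lambda^2\Big\langle g\cos^2\phi\,\Big(1-\frac{\chi^2}{\chi_0^2}\Big)_+^2\Big\rangle\big[1-2\chi+{\cal O}(\chi^2)\big]\frac{d\chi}{\chi^2}.\tag{25}
$$

The ${\cal O}(\chi^2)$ term contributes ${\cal O}(\lambda^2\langle\chi_0\rangle)={\cal O}(\lambda^{5/2})$. With $\chi_1=\chi(\omega_1)$, the rest is elementary:

$$
\begin{aligned}
\int_{\chi_1}^{\chi_0}d\chi\,\frac{1-2\chi}{\chi^2}\Big(1-\frac{\chi^2}{\chi_0^2}\Big)^2
={}&\frac1{\chi_1}-\frac8{3\chi_0}+\frac{2\chi_1}{\chi_0^2}-\ln\frac{\chi_0^2}{\chi_1^2}+\frac32\\
&-\frac{\chi_1^3}{3\chi_0^4}-\frac{2\chi_1^2}{\chi_0^2}+\frac{\chi_1^4}{2\chi_0^4}.
\end{aligned}
$$

Since $\lambda^2\cos^2\phi/\chi_0^4\le1/4$, the second line contributes ${\cal O}(\omega_1^3)$. For the same reason, using this formula also for angles with $\chi_0<\chi_1$ causes an error ${\cal O}(\omega_1^3)$. Angles for which $\chi_0$ lies beyond $\omega=1/3$ have $\sigma\lesssim\lambda$, and cause an error ${\cal O}(\lambda^4)$.

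Using $1/\chi_1=1/\omega_1-1/2+{\cal O}(\omega_1)$ and the averages (19), we find

$$
\int_{\omega_1}^{1/3}d\omega\,\nu_c-\frac{3\lambda^2}{2\omega_1}
=-A_1\lambda^{3/2}+\frac32\lambda\omega_1+\lambda^2\Big[\frac32\ln\frac{2\omega_1^2}{\lambda}-\frac78\Big]+{\cal O}(\lambda^{9/4}),\tag{26}
$$

$$
A_1=8\sqrt2\,\langle g\,|\cos\phi|^{3/2}\sigma^{1/2}\rangle=\frac{16\sqrt2\,\Gamma(1/4)^4}{147\pi^2}.
$$

### 3.4 Combining the regions

By (20) and (23), the left side of (26) equals $\int_{\omega_1}^{1/3}\nu\,d\omega-\int_{\omega_1}^\infty\nu_0\,d\omega$ up to ${\cal O}(\lambda^{9/4})$. The hard region is negligible by sec. 2.3. So ${\cal N}$ is the sum of (11), (22) and (26). Both the linear and the logarithmic dependence on $\omega_1$ cancel, leaving

$$
{\cal N}=\Big(\frac{15\pi^2}{16}-8\Big)\epsilon^{1/2}-A_1\epsilon^{3/4}-\frac34\epsilon\ln\frac1\epsilon+\Big(\frac18+\frac32\ln2+\frac{7\pi^2}{15}\Big)\epsilon+{\cal O}(\epsilon^{9/8}).\tag{27}
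$$

Subtracting this from eq. (1) establishes eq. (2).

## 4 Power corrections

The Borel representation of the series generated by (5) is

$$
R_{\rm PT}=\frac1{\beta_0}\int_0^\infty du\Big(\frac{\Lambda^2}{Q^2}\Big)^uB(u),\qquad 
B(u)=\frac{\sin\pi u}{\pi u}\Big[t_0-u\int_0^1d\epsilon\,\frac{{\cal G}(\epsilon)-t_0}{\epsilon^{1+u}}\Big].
$$

The remainder in (2) gives a function analytic for ${\rm Re}\,u<9/8$. In this half plane $B(u)$ therefore has exactly three singularities, all simple poles:

$$
B(u)=\frac{15\pi}{16}\,\frac1{\frac12-u}-\frac{16\,\Gamma(1/4)^4}{147\pi^3}\,\frac1{\frac34-u}-\frac34\,\frac1{1-u}+\text{analytic}.\tag{28}
$$

The last two poles are absent in the inclusive treatment. The relative correction to the leading factorial growth of the $j$-th perturbative coefficient falls as $(2/3)^j$, whereas eq. (1) gives $(1/3)^j$.

We can now apply the regularization formulae of ref. [1] to eq. (2), term by term. This modifies two conclusions of that work.

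**a) Principal value regularization.** A term $\epsilon^p$ in the characteristic function contributes $-\cos(\pi p)(\Lambda^2/Q^2)^p/\beta_0$ to the difference between $R_{\rm APT}$ and the principal value Borel sum [1,2]. With eq. (1), this difference starts at $1/Q^2$. With eq. (2), it starts at

$$
R_{\rm APT}-R_{\rm PV}\simeq\frac{A_1}{\sqrt2\,\beta_0}\Big(\frac\Lambda Q\Big)^{3/2}.
$$

**b) Infrared cutoff regularization.** A pole $a/(p-u)$ of $B$ corresponds to a term $a\,(k^2/Q^2)^p$ in the distribution of space-like virtualities [1]. Define the moments of the coupling below the cutoff $\mu_I$ by $\bar a_q=q\,\mu_I^{-q}\int_0^{\mu_I}dk\,k^{q-1}\bar a(k^2)$. The infrared contribution is then

$$
R_{\rm IR}=\frac{15\pi}8\,\frac{\mu_I}Q\left[\bar a_1-0.137\,\bar a_{3/2}\sqrt{\frac{\mu_I}Q}-0.127\,\bar a_2\,\frac{\mu_I}Q+\cdots\right].\tag{29}
$$

Changing $\mu_I$ is thus compensated by refitting the $1/Q$ coefficient only up to terms of order $Q^{-3/2}$.

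For orientation, take equal moments and $\mu_I=2$ GeV. The new terms then amount to $7.7\%$ of the $1/Q$ term at $Q=12$ GeV and $2.3\%$ at $Q=M_Z$. The corresponding figures for the $1/Q^3$ term of eq. (1) are $2.1\%$ and $0.04\%$.

## 5 Applications

### 5.1 The expansion vs. numerical integration

Nason and Seymour integrated the exact four-parton matrix element numerically. Their function $G_{4V}$, defined in eq. (5.2) of ref. [5], is proportional to $({\cal G}-{\cal F}_c)/\epsilon$. Here ${\cal F}_c$ is the massless three-parton integral restricted to $y_1y_2>\epsilon$. Up to ${\cal O}(\epsilon^{3/2})$,

$$
t_0-{\cal F}_c=2\int_0^1dy_2\int_0^{\min(y_2,\epsilon/y_2)}dy_1\,\frac{x_1^2+x_2^2}{y_2}=8\sqrt\epsilon-2\epsilon\ln\frac1\epsilon-6\epsilon .
$$

Eq. (2) therefore predicts

$$
\frac{{\cal G}-{\cal F}_c}{\sqrt\epsilon}=-1.2528+2.695\,\epsilon^{1/4}-\frac54\sqrt\epsilon\,\ln\frac1\epsilon+5.413\sqrt\epsilon+\cdots.\tag{30}
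$$

We read their Table 1 as the coefficient of $(\alpha_s/2\pi)^2$ for one flavor, which makes the proportionality constant $C_F/3=4/9$. This convention is our inference from the size of the entries. The ratios between entries do not depend on it.

| $\epsilon$ | $10^{-3}$ | $10^{-4}$ | $10^{-5}$ | $10^{-6}$ |
|---|---|---|---|---|
| $G_{4V}$, from ref. [5] | $-12.21(3)$ | $-46.34(15)$ | $-159.2(6)$ | $-522(3)$ |
| $\frac94\sqrt\epsilon\,G_{4V}$ | $-0.869(2)$ | $-1.043(3)$ | $-1.133(4)$ | $-1.175(7)$ |
| eq. (30) | $-0.875$ | $-1.044$ | $-1.130$ | $-1.179$ |
| Milan factor alone | $-1.253$ | $-1.253$ | $-1.253$ | $-1.253$ |

At the three smallest values of $\epsilon$, eq. (30) agrees with the published numbers within their quoted errors. At $\epsilon=10^{-3}$, where the omitted terms are largest, the difference is below one percent. The slow approach to $\sqrt\epsilon$ scaling seen in ref. [5] is thus explained by the renormalon at $u=3/4$.

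### 5.2 Higher moments

For $\langle t^n\rangle$ we write ${\cal G}_n={\cal F}_n-{\cal N}_n$. Here ${\cal N}_n$ is given by (4) with $\Delta T$ replaced by $t_3^n-(t_3-\Delta T)^n$, where $t_3=1-T_3$. We take $n=2,\dots,5$.

The hard region again contributes ${\cal O}(\epsilon^2\ln\epsilon)$. For $\omega\le1/3$ we have $t_3=\omega-|\delta|$. By (12) and (14), zone I contributes at most of order $\lambda^4\omega^{n-5}\ln(2/v)$ to the $\omega$ integrand.

In zone II the new factor is $n\omega^{n-1}\Delta T\,[1+{\cal O}(v/\sigma)]$, and it vanishes unless $\Theta=1$. By (15)–(17), the integrand differs from the zone II part of $n\omega^{n-1}\nu_c$ by at most a constant times

$$
\lambda^2\omega^{n-3}\big\langle(v/\sigma+\omega^2)\,\Theta\big\rangle\lesssim\lambda^3\omega^{n-4}\min\{1,\lambda/\omega^2\}.
$$

The zone I part of $n\omega^{n-1}\nu_c$ obeys the zone I bound above. These errors integrate to ${\cal O}(\lambda^2)$ for $n=2$, and to ${\cal O}(\lambda^{(n+3)/2}\ln\lambda)$ for $n=3,4,5$.

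It remains to integrate $n\omega^{n-1}\nu_c$ using (25). For $n=2$ the integrand behaves as $3\lambda^2/\omega$ between $\lambda$ and $\sqrt\lambda$, so

$$
{\cal G}_2={\cal F}_2-\frac34\,\epsilon\ln\frac1\epsilon+{\cal O}(\epsilon).\tag{31}
$$

For $n=3,4,5$ the integral is $48\lambda^2\langle g\cos^2\phi\,\chi_0^{n-2}\rangle/(n^2-4)$, to the accuracy just stated. Eq. (18) then gives

$$
{\cal G}_n={\cal F}_n+A_n\,\epsilon^{(n+2)/4}+{\cal O}\big(\epsilon^{(n+3)/4}\ln\epsilon\big),\qquad 
A_n=\frac{18\cdot2^{n/2}}{4-n^2}\,\frac{\Gamma(1+\frac n4)\,\Gamma(\frac32-\frac n4)}{\Gamma(\frac52+\frac n4)\,\Gamma(3-\frac n4)}.\tag{32}
$$

Thus $A_3=-3.970$, $A_4=-16/5$ and $A_5=-4.900$. At $n=1$ the formula for $A_n$ reproduces the coefficient in eq. (2).

The leading non-analytic terms of the inclusive functions ${\cal F}_n$ come from $t\sim\sqrt\epsilon$ [4]. They start at $\epsilon^{3/2}$ for $n=2$, and no earlier than $\epsilon^{n/2}$ in general. The terms in (31) and (32) dominate them. The leading single dressed gluon corrections to $\langle t^2\rangle$, $\langle t^3\rangle$, $\langle t^4\rangle$ and $\langle t^5\rangle$ therefore fall as $Q^{-2}$, $Q^{-5/2}$, $Q^{-3}$ and $Q^{-7/2}$, respectively.

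### 5.3 What changes beyond the large $N_f$ limit?

Our results are exact only at leading order in $1/N_f$. Beyond that order, soft emission from three hard partons gives $\alpha_s/Q$ corrections to all moments [4,5,9], and further radiation modifies the scaling of the $1/Q$ term [10].

The kinematic bound (8) applies equally to $g^*\to gg$, so we expect the $Q^{-3/2}$ term to survive in QCD. Its size may be very different. To estimate it, we use the polarized splitting functions [14] and replace $N_f\,g/2$ in the average defining $A_1$ by

$$
\tfrac12N_f\,g+C_A\big(4/\sigma^2-2+\tfrac12\sigma^2\cos^2\phi\big).
$$

The average still converges, and the effect is $N_f\to N_f+335\,C_A/8$. In the normalization used for the Milan factor, $A_1$ would be multiplied by $-(N_f+335C_A/8)/(6\beta_0)$. This is about $-9.5$ for three flavors.

We have not bounded the corrections to the collinear approximation in the non-Abelian case, so this last estimate is heuristic. It suggests that the percentages in sec. 4 may understate the effect in QCD, and that its sign may differ. We have not refitted $\alpha_s$.

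## 6 Conclusions

We have removed the inclusive approximation from the single dressed gluon analysis of the average thrust through order $1/Q^2$. The decay of the gluon rescales the $1/Q$ term by the known Milan factor. It also produces renormalons at $u=3/4$ and $u=1$, with the residues in eq. (28). For the second to fifth moments, it changes the leading power itself.

These effects arise because the thrust cannot separate two partons whose opening angle is smaller than their total energy in units of $Q$. A gluon of virtuality $\Lambda^2$ is therefore typically resolved only up to energies of order $\sqrt{\Lambda Q}$. Any expansion to a fixed order in the soft momenta misses this cutoff.

Fits to thrust moments that allow only integer powers of $1/Q$ omit a term which is already present at large $N_f$. A complete non-Abelian calculation of its coefficient is needed to assess the effect on $\alpha_s$.

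## Appendix A: The polarized matrix element

By the Dirac equation, the amplitude for gluon polarization $e$ is $\bar u(p_1)\Gamma^\mu v(p_2)$, with

$$
\Gamma^\mu=J\gamma^\mu+\frac{\not e\not k\,\gamma^\mu}{y_2}+\frac{\gamma^\mu\not e\not k}{y_1}.
$$

We use $e^2=-1$, $e\cdot k=0$, $2p_1\cdot k=y_2-\epsilon$ and $2p_2\cdot k=y_1-\epsilon$. The trace $2{\cal M}_e=-\frac14{\rm Tr}[\not p_1\Gamma^\mu\not p_2\bar\Gamma_\mu]$ is

$$
\begin{aligned}
2{\cal M}_e={}&sJ^2+2J\big[\alpha_1(y_1-\epsilon)-\alpha_2(y_2-\epsilon)\big]\Big(\frac1{y_1}+\frac1{y_2}\Big)\\
&+(y_1y_2-\epsilon-4\epsilon\alpha_1\alpha_2)\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big)+\frac{2\epsilon s}{y_1y_2}.
\end{aligned}
$$

The identities $\alpha_1y_1-\alpha_2y_2=y_1y_2J/2$ and $s+y_1+y_2=1+\epsilon$ reduce this to eq. (6). Summing over three orthogonal polarizations, with $\sum\alpha_i\alpha_j=-p_i\cdot p_j+(p_i\cdot k)(p_j\cdot k)/\epsilon$, returns eq. (3). This confirms the normalization.

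## Appendix B: The constant $C_s$

The large $\omega$ behavior of $\nu_1$ implies that, after continuation from ${\rm Re}\,\zeta>1$,

$$
\frac1{\lambda^2}\int_\lambda^\infty d\omega\,\Big(\frac\lambda\omega\Big)^\zeta\nu_1=-\frac3\zeta+C_s+{\cal O}(\zeta).\tag{33}
$$

We may replace the regulator by $(\lambda/m)^\zeta$ inside the $\delta$ integral. For ${\rm Re}\,\zeta\ge0$ the two regulators differ by at most $|\zeta|\ln(\omega/m)$. This logarithm is ${\cal O}(v^2/\sigma^2)$ in zone II and at most $\ln(1/v)$ in zone I. The change in the $\omega$ integrand is therefore ${\cal O}(|\zeta|\lambda v^2\ln(2/v))$, whose integral vanishes as $\zeta\to0$.

Let $\eta$ be the gluon rapidity along $\vec z$, so that $d\omega\,d\delta=m\,dm\,d\eta$. Up to a sign, $\gamma$ is the contraction of $e$ with the normalized eikonal current of two light-like lines along $\pm\vec z$. It is invariant under boosts along $\vec z$, and equals $e_z$ at $\eta=0$.

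Let $Y$ be the rapidity difference of $l_1$ and $l_2$. The condition $d>0$ selects an $\eta$ interval of length $|Y|$. For $Y>0$, parametrize it by $l_{1z}=l_{1T}\sinh\eta'$ and $l_{2z}=-l_{2T}\sinh(Y-\eta')$, with $0<\eta'<Y$. Then $d=l_{1z}-l_{2z}-|k_z|$ and $\omega=dk_z/d\eta'$. Direct integration gives

$$
\int d\eta\;\omega\,d_+=l_{1T}l_{2T}\,Y\sinh Y .
$$

With $\rho=\lambda/m$, the regulated integral becomes $-12(I_1+I_2)$, where

$$
I_1=\int_0^1d\rho\,\rho^{\zeta-1}\Big\langle(1-e_z^2)\frac{l_{1T}l_{2T}}{\lambda^2}\,Y\sinh Y\Big\rangle,\qquad 
I_2=\int_0^1d\rho\,\rho^{\zeta-1}\Big\langle(1-e_z^2)\frac{\vec l_{1T}\cdot\vec l_{2T}}{\lambda^2}\,|Y|\Big\rangle .
$$

**The first integral.** At $\eta=0$, with $e_x$ the component along $\vec k$,

$$
l_{1T}l_{2T}\sinh Y=\tfrac12m\lambda e_z,\qquad Y={\rm artanh}\,X_+-{\rm artanh}\,X_-,\qquad X_\pm=\sqrt{1-\rho^2}\,e_x\pm\rho\,e_z .
$$

In Legendre polynomials, $e_z-e_z^3=\frac25[P_1(e_z)-P_3(e_z)]$. The integral $\int_0^1P_l(x)\,{\rm artanh}\,x\,dx$ equals $\frac12$ for $l=1$ and $\frac1{12}$ for $l=3$. By the addition theorem, the angular average in $I_1$ is

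$$
\frac2{5\rho}\Big[\frac{P_1(\rho)}2-\frac{P_3(\rho)}{12}\Big]=\frac{3-\rho^2}{12}.
$$

Hence $I_1=\frac1{4\zeta}-\frac1{24}+{\cal O}(\zeta)$.

**The second integral.** Let $x=\ln(l_{1T}/l_{2T})$ and let $\psi$ be the relative azimuth. Put $U=\cosh Y-\cos\psi$ and $V=\cosh x+\cosh Y$. Then $\lambda^2=2l_{1T}l_{2T}U$ and $m^2=2l_{1T}l_{2T}V$. Writing the phase space of the pair in the two sets of variables gives

$$
\frac{d\rho}\rho\,\frac{d\Omega_e}{4\pi}=\frac{dx\,dY\,d\psi}{8\pi UV},\qquad \rho^2=\frac UV,\qquad e_z^2=\frac{\sinh^2Y}{UV},\qquad \frac{\vec l_{1T}\cdot\vec l_{2T}}{\lambda^2}=\frac{\cos\psi}{2U}.
$$

For $0\le{\rm Re}\,\zeta<2$, the $x$ and $\psi$ integrations leave a multiple of $|Y|^{\zeta-2}$ plus a bounded function at small $Y$. The continuation to $\zeta=0$ is therefore the Hadamard finite part, denoted FP. For $Y>0$,

$$
\int\frac{dx}V=\frac{2Y}{\sinh Y},\qquad \int\frac{dx}{V^2}=\frac{2(Y\cosh Y-\sinh Y)}{\sinh^3Y},
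$$

$$
\int\frac{d\psi}{2\pi}\frac{\cos\psi}{U^2}=\frac1{\sinh^3Y},\qquad \int\frac{d\psi}{2\pi}\frac{\cos\psi}{U^3}=\frac{3\cosh Y}{2\sinh^5Y}.
$$

Thus

$$
4I_2={\rm FP}\!\int_0^\infty\! dY\Big[\frac{2Y^2}{\sinh^4Y}-\frac{3Y\cosh Y\,(Y\cosh Y-\sinh Y)}{\sinh^6Y}\Big]
={\rm FP}\!\int_0^\infty\! dY\,\frac{\frac75Y^2+\frac9{20}}{\sinh^4Y}.
$$

The second form follows by partial integration. The boundary terms are odd in $Y$ and have no finite part.

Finally we use

$$
\frac1{\sinh^4Y}=\frac16\Big(\frac1{\sinh^2Y}\Big)''-\frac{2}{3\sinh^2Y},\qquad {\rm FP}\!\int_0^\infty\frac{dY}{\sinh^2Y}=-1,\qquad \int_0^\infty\frac{Y^2\,dY}{\sinh^2Y}=\frac{\pi^2}6 .
$$

These give $4I_2=\frac75\big(-\frac13-\frac{\pi^2}9\big)+\frac9{20}\cdot\frac23$, that is, $I_2=-\frac1{24}-\frac{7\pi^2}{180}$. The pole of $-12(I_1+I_2)$ agrees with (33), and its finite part is

$$
C_s=1+\frac{7\pi^2}{15}.
$$
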